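\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HC}{{\rm H}^2_\C}
\newcommand{\Nil}{{\rm Nil}}
\newcommand{\PU}{{\rm PU}}
\newcommand{\Od}{\mathcal{O}_d}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\itshape}{\par\medskip}

\newcommand{\stateall}{A Nil-manifold in one of the families {\rm (1)--(4)} is a cusp cross-section of an $\HC$-manifold in the commensurability class of $\Gamma_d$, for every squarefree $d\geqslant 1$.}
\newcommand{\stateone}{A Nil-manifold in one of the families {\rm (5)--(7)} is a cusp cross-section in exactly one arithmetic commensurability class: that of $\Gamma_1$ for family {\rm (5)}, and that of $\Gamma_3$ for families {\rm (6)} and {\rm (7)}.}
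\newcommand{\stateanti}{If $N$ is in family {\rm (3)} or {\rm (4)}, then every discrete cocompact subgroup of ${\rm Isom}(\Nil)$ isomorphic to $\pi_1(N)$ contains antiholomorphic isometries. Thus $N$ is a cusp cross-section of an $\HC$-manifold, but of no complex hyperbolic manifold or orbifold.}
\newcommand{\statena}{Each Nil-manifold is a cusp cross-section of some non-arithmetic $\HC$-manifold of finite volume.}

\title{Nil 3-manifolds as cusps of complex hyperbolic surfaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paupert and Sell determined the commensurability classes of arithmetic complex hyperbolic surfaces in which a given compact Nil 3-manifold is a cusp cross-section. We give a short proof of their classification, which treats all Nil 3-manifolds at once and quotes no separability theorem. The manifold occurs in the class attached to $\Q(i\sqrt d)$ exactly when this field contains the rotations in its holonomy group. The same argument proves their theorem that every compact Nil 3-manifold is also a cusp cross-section of a non-arithmetic manifold.
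\end{abstract}

\section{Introduction}

One way for a closed manifold $N$ to bound is to appear at infinity in a negatively curved manifold of finite volume. In the locally symmetric case each end is a product $N\times\R^+$, called a \emph{cusp}. Its \emph{cross-section} $N$ is flat for real hyperbolic manifolds, and is a Nil 3-manifold for complex hyperbolic surfaces. Farrell and Zdravkovska \cite{FZ} conjectured that every flat manifold is the cross-section of a one-cusped hyperbolic manifold, and made a similar conjecture for almost flat manifolds. Long and Reid \cite{LR1} disproved the first conjecture, and Kamishima \cite{K} found an obstruction for one-cusped complex hyperbolic surfaces.

The picture changes if other cusps are allowed. By work of Long--Reid \cite{LR2} and McReynolds \cite{M1}, \cite{M2}, every flat manifold and every Nil 3-manifold is a cusp cross-section of an arithmetic manifold. One can then ask in which commensurability classes a given cross-section is found. This was answered for flat manifolds by Sell \cite{Se} and McCoy--Sell \cite{MS}, and for Nil 3-manifolds by Paupert--Sell \cite{PS}. Our purpose is to give a simpler proof of the results of \cite{PS}, which are the four theorems below.

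The cusped arithmetic classes are represented by the Picard modular groups $\Gamma_d=\PU(2,1,\Od)$, where $d\geqslant1$ is squarefree and $\Od$ is the ring of integers of $E_d=\Q(i\sqrt d)$. Compact Nil 3-manifolds, or \emph{Nil-manifolds} for short, fall into seven families, listed in Section~\ref{nil}. We call a manifold quotient of the complex hyperbolic plane $\HC$ an \emph{$\HC$-manifold}, and keep the term \emph{complex hyperbolic} for quotients by holomorphic isometries. The main result of \cite{PS} is a classification in two parts.

\begin{thm}\label{all}\stateall\end{thm}

\begin{thm}\label{one}\stateone\end{thm}

Two of the families cannot be realized holomorphically.

\begin{thm}\label{anti}\stateanti\end{thm}

Finally, no Nil-manifold is confined to the arithmetic classes.

\begin{thm}\label{na}\statena\end{thm}

Outside families (3) and (4), the manifolds constructed for Theorems~\ref{all}, \ref{one} and~\ref{na} are complex hyperbolic.

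The existence proof in \cite{PS} starts from presentations of the seven families and writes down a representation of each into a Picard cusp group. To reach a manifold with the right cusp it then invokes two theorems of McReynolds: a separability theorem from \cite{M1}, and a strengthening of Selberg's lemma proved in \cite{M2} by $p$-adic limits and Jordan decompositions. We keep the plan of first embedding the group and then passing to a cover, which goes back to \cite{LR2} and \cite{M1}, but carry out each step directly.
\begin{itemize}
\item One formula embeds $\pi_1(N)$ in the cusp group, for all families and with no presentation (Proposition~\ref{embed}).
\item Uniqueness of roots in the Heisenberg group gives the manifold cover in a few lines, in place of both theorems of McReynolds (Proposition~\ref{cover}).
\item One matrix identity excludes the remaining classes, at all cusps simultaneously (Lemma~\ref{field}).
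\end{itemize}
For Theorems~\ref{all}--\ref{anti} we quote only the standard background recalled in Section~\ref{background}. For Theorem~\ref{na} we also quote the fact that two explicit groups are non-arithmetic lattices.

Several of the ideas have antecedents. Holonomy criteria for cusp cross-sections appear in \cite[Theorem 5.4]{M1} and \cite{MS}. Proposition~\ref{embed} is a Heisenberg version of an argument of \cite{LR2}, also used in \cite{MS}, in which a linear system is solved over $\Q$ and denominators are cleared; the averaging in its proof is classical in the theory of crystallographic groups. For arithmetic lattices the conclusion of Proposition~\ref{cover} is due to McReynolds, who also multiplies the given group by a congruence subgroup, and who notes in \cite{M2} the connection with torsion-freeness of its profinite completion. Unipotent matrices are used to prove rationality of the holonomy in \cite{MS}. The idea of obtaining Theorem~\ref{na} from integral triangle groups and their antiholomorphic symmetries is from \cite{PS}.

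Section~\ref{background} fixes notation and describes the lattices we use, and Section~\ref{proofs} contains the proofs of the theorems. Sections~\ref{nagroups} and~\ref{naproof} are needed only for Theorem~\ref{na}.

\section{Geometric background}\label{background}

\subsection{Nil-manifolds}\label{nil}

Put $\omega(z,w)=2\,{\rm Im}(z\overline w)$. The Heisenberg group $\Nil$ is $\C\times\R$ with the product $(z,t)(z',t')=(z+z',t+t'+\omega(z,z'))$. Its elements are called \emph{translations}, and those with $z=0$ are \emph{vertical}. Powers and commutators are given by
\begin{equation}\label{powers}
(z,t)^m=(mz,mt),\qquad [(z,t),(z',t')]=(0,2\omega(z,z')).
\end{equation}
In particular, each translation has exactly one $m$-th root in $\Nil$.

The isometry group of $\Nil$ is $G_\infty=\Nil\rtimes{\rm O}(2)$ (see \cite{Sc}). Here ${\rm O}(2)$ consists of the real-linear isometries of $\C$; it is generated by the rotations $u\in{\rm U}(1)$ and complex conjugation $\sigma$. We write elements of $G_\infty$ as triples $g=(z_g,t_g,f_g)$, with
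\begin{equation}\label{law}
(z,t,f)(z',t',f')=\bigl(z+fz',\ t+(\det f)\,t'+\omega(z,fz'),\ ff'\bigr).
\end{equation}
Thus $G_\infty$ acts on $\C$ by $g(w)=f_gw+z_g$. A \emph{Nil-manifold} is a quotient $N=\Nil/\Delta$, with $\Delta<G_\infty$ discrete, cocompact and torsion-free. We use the generalized Bieberbach theorems in the following form.

\begin{thm}[Auslander \cite{A}, Lee--Raymond \cite{LeR}]\label{bieb}
Let $\Delta<G_\infty$ be discrete and cocompact.
\begin{enumerate}
\item[(a)] The group $\Delta\cap\Nil$ is a cocompact lattice in $\Nil$ and has finite index in $\Delta$.
\item[(b)] Any discrete cocompact subgroup of $G_\infty$ isomorphic to $\Delta$ is conjugate to $\Delta$ in $\Nil\rtimes{\rm Aut}(\Nil)$.
\end{enumerate}
\end{thm}

By (a), the \emph{holonomy group} $F=\{f_g : g\in\Delta\}$ is finite. The $F$-invariant group $\Lambda_\Delta=\{z_g : g\in\Delta\cap\Nil\}$ is a lattice in $\C$: it spans $\C$ by cocompactness, and it is discrete because the commutators in \eqref{powers} form a discrete set. It follows that $\Delta$ is finitely generated.

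After conjugating $\Delta$ by a rotation, $F$ is either the group $\mu_n$ of $n$-th roots of unity or $\langle\mu_n,\sigma\rangle$. We always make this normalization. By (b), isomorphic groups $\Delta$ have diffeomorphic quotients, and their holonomy groups, acting on $\Nil$ modulo its center, are conjugate in ${\rm GL}_2(\R)$. So the normalized group $F$ depends only on the isomorphism type of $\Delta$.

The seven families of Nil-manifolds \cite{Dek} correspond to the seven holonomy groups that occur. With the numbering and names of \cite{PS}, they are:
\begin{center}
\begin{tabular}{ll|ll}
Family & $F$ & Family & $F$\\ \hline
(1) Nil-tori & $\{1\}$ & (5) $1/4$-twist & $\mu_4$\\
(2) Vertical half-twist & $\mu_2$ & (6) $1/3$-twist & $\mu_3$\\
(3) Horizontal half-twist & $\langle\sigma\rangle$ & (7) $1/6$-twist & $\mu_6$\\
(4) Double half-twist & $\langle\mu_2,\sigma\rangle$ & &
\end{tabular}
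\end{center}
(In the presentations listed in \cite[Section 2.1]{PS}, the translation subgroup is $\langle a,b,c\rangle$, and $F$ is the group induced by the other generators on $\langle a,b,c\rangle/\langle c\rangle\simeq\Z^2$.)

\subsection{Complex hyperbolic geometry}\label{complex}

We follow \cite{Go}. The plane $\HC$ is the set of negative lines in $\C^3$ for the Hermitian form $2\,{\rm Re}(x_1\overline{x_3})+|x_2|^2$. Its isometry group $G$ is generated by the group $\PU(2,1)$ of holomorphic isometries and by complex conjugation of coordinates. Let $q_\infty$ be the boundary point $[1:0:0]$. The subgroup of $G$ preserving each horosphere at $q_\infty$ is a copy of $G_\infty$, in which $\sigma$ is complex conjugation, and the translation $(z,t)$ and the rotation $u$ are represented by
\begin{equation}\label{matrices}
T_{(z,t)}=\begin{bmatrix}1&-\overline z&(-|z|^2+it)/2\\0&1&z\\0&0&1\end{bmatrix},
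\qquad
R_u=\begin{bmatrix}1&0&0\\0&u&0\\0&0&1\end{bmatrix}.
\end{equation}
So $g\in G_\infty$ is antiholomorphic exactly when $f_g$ is a reflection. A matrix in ${\rm U}(2,1)$ fixing $q_\infty$ is upper triangular, and if its diagonal entries are $1$ then it is some $T_{(z,t)}$.

For $\Gamma<G$, let $\Gamma_\infty$ be the stabilizer of $q_\infty$ in $\Gamma$. A \emph{cusp point} of a lattice $\Gamma$ is a boundary point fixed by a parabolic element of $\Gamma$. If $q_\infty$ is a cusp point, then $\Gamma_\infty$ is a discrete cocompact subgroup of $G_\infty$, and $\HC/\Gamma$ has a cusp with cross-section $\Nil/\Gamma_\infty$. Every cusp has this form after conjugating $\Gamma$ (see \cite{GR}). By Selberg's lemma \cite{Sel}, every lattice in $G$ has a torsion-free normal subgroup of finite index. Commensurability of lattices is always understood up to conjugation in $G$.

\begin{dfn}
A lattice $\Gamma<G$ with cusp point $q_\infty$ has \emph{property {\rm (R)}} if, for each $m\geqslant1$, there is a finite-index subgroup $K<\Gamma$ such that every element of $K_\infty$ is the $m$-th power of an element of $\Gamma\cap\Nil$.
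\end{dfn}

\subsection{Picard modular groups and their cusps}\label{picard}

The lattice $\Gamma_d$ is the image in $\PU(2,1)$ of ${\rm U}(2,1)\cap{\rm GL}_3(\Od)$. Each non-cocompact arithmetic lattice in $G$ is commensurable to $\Gamma_d$ for exactly one $d$ (see \cite[Section 3.1]{St}). Since $\sigma$ normalizes $\Gamma_d$, the lattice $\widehat\Gamma_d=\langle\Gamma_d,\sigma\rangle$ contains $\Gamma_d$ with index two. By \eqref{matrices}, it contains the translations $(z,0)$ with $z\in2\Od$, and the rotations by all roots of unity in $E_d$. In particular $q_\infty$ is a cusp point.

\begin{lem}\label{picardR}
The lattice $\widehat\Gamma_d$ has property {\rm (R)}.
\end{lem}

\begin{proof}
Let $K$ be the image of the matrices in ${\rm U}(2,1)\cap{\rm GL}_3(\Od)$ that are congruent to $I$ modulo $4m$. If such a matrix fixes $q_\infty$, its diagonal entries are units of $\Od$ congruent to $1$ modulo $4m$, so they equal $1$. The matrix is therefore $T_{(z,t)}$, with $z\in4m\Od$ and $(-|z|^2+it)/2\in4m\Od$. As $|z|^2/2\in8m^2\Z$, we get $it/2\in4m\Od$. Hence its $m$-th root $T_{(z/m,t/m)}$ has entries in $\Od$.
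\end{proof}

\subsection{Two non-arithmetic lattices and their cusps}\label{nagroups}

Let $(p,\tau)$ be $\bigl(4,-(1+i\sqrt7)/2\bigr)$ or $(6,-i)$. Put $\xi=e^{2\pi i/3p}$, $\alpha=2-\xi^3-\overline\xi^3$, $\beta=(\overline\xi^2-\xi)\tau$, and
\[
H=\begin{bmatrix}\alpha&\beta&\overline\beta\\ \overline\beta&\alpha&\beta\\ \beta&\overline\beta&\alpha\end{bmatrix},\qquad
A=\begin{bmatrix}\xi^2&\tau&-\xi\overline\tau\\0&\overline\xi&0\\0&0&\overline\xi\end{bmatrix},\qquad
J=\begin{bmatrix}0&0&1\\1&0&0\\0&1&0\end{bmatrix}.
\]
The form $H$ has signature $(2,1)$ and is preserved by $A$ and $J$. These matrices lie in ${\rm SL}_3(\mathcal O)$, where $\mathcal O=\Z[\xi,\tau]$ is a ring of algebraic integers, finitely generated as a $\Z$-module. We quote the following fact: \emph{in both cases the image $\mathcal S_p$ of $\langle A,J\rangle$ in $\PU(H)\simeq\PU(2,1)$ is a non-arithmetic lattice.} In the notation of \cite[Section 3.1]{DPP2}, $\mathcal S_4$ is $\mathcal S(4,\overline\sigma_4)$, treated in \cite{DPP1}, and $\mathcal S_6$ is the Deligne--Mostow lattice $\Gamma(6,1/6)$ (see \cite{DM} and the tables in \cite{DPP2}).

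The cusps below are described in \cite{DPP2}, and the involution $\iota$ is the symmetry used in \cite{DFP} and \cite{PS}. We verify the little that we need.

\begin{lem}\label{nacusps}
After conjugation in $G$, the lattice $\mathcal S_p$ has cusp point $q_\infty$ and contains $\mu_p$, and $\mathcal S_6$ has index two in a lattice $\widehat{\mathcal S}_6$ containing $\langle\mu_6,\sigma\rangle$.
\end{lem}

\begin{proof}
Let $e_1,e_2,e_3$ be the standard basis and $B=JAJ^{-1}$. The matrix $A$ acts by $\xi^2$ on $e_1$ and by $\overline\xi$ on $e_1^\perp$, and $B$ does the same with $e_2$ in place of $e_1$. In both cases $|\tau|^2=\alpha$, so $|\beta|^2=\alpha|\tau|^2=\alpha^2$. Hence the span of $e_1,e_2$ contains a null line $q$ orthogonal to both vectors, and $A$ and $B$ fix $q$. Change coordinates so that the form is that of Section~\ref{complex} and $q=q_\infty$. Having finite order, $A$ and $B$ lie in $G_\infty$, and their eigenvalues show that $f_A=f_B=\zeta$, where $\zeta=\xi^3=e^{2\pi i/p}$. So $AB^{-1}$ is a nontrivial translation and $q_\infty$ is a cusp point. Conjugating by a translation, we may assume that $A$ fixes $0\in\C$. Then $A=(0,0,\zeta)$, since it has finite order.

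Now let $p=6$. In the original coordinates, $\iota(x_1,x_2,x_3)=(\overline{x_2},\overline{x_1},\overline{x_3})$ defines an antiholomorphic isometric involution. It fixes $q$, and satisfies $\iota A\iota=B^{-1}$ and $\iota J\iota=J^{-1}$. Put $\widehat{\mathcal S}_6=\langle\mathcal S_6,\iota\rangle$. If $b\in\C$ is the center of the rotation induced by $B$, then $\iota(0)=b$, and also $AB(0)=\zeta(1-\zeta)b=b$. Thus $(AB)^{-1}\iota=(0,t,f)$ for some $t$ and some reflection $f$. Conjugation by a vertical translation makes $t=0$, and conjugation by a rotation then makes $f=\sigma$. Neither changes $A$.
\end{proof}

\section{Nil-manifolds as cusp cross-sections}\label{proofs}

All the existence statements come from two propositions. The first places a Nil-manifold group inside a cusp group.

\begin{prop}\label{embed}
Let $\Delta<G_\infty$ be discrete and cocompact, with holonomy group $F$, and let $\Lambda\subset\C$ be an $F$-invariant lattice. Suppose that a lattice $\Gamma<G$ contains $F$ and the translations $(z,0)$ for $z\in\Lambda$. Then $\Delta$ is isomorphic to a finite-index subgroup of $\Gamma_\infty$.
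\end{prop}

\begin{proof}
Let $V$ and $W$ be the $\Q$-spans of $\Lambda_\Delta$ and $\Lambda$. We first arrange that $z_g\in W$ for all $g\in\Delta$.

Choose coset representatives $g_j$ for $\Delta\cap\Nil$ in $\Delta$, and let $b\in\C$ be the barycenter of the points $g_j(0)$. Each $g\in\Delta$ permutes these points up to translations in $\Lambda_\Delta$, so $g(b)-b\in V$. Conjugating by a translation to make $b=0$, we get $z_g\in V$ for all $g$.

Since $W$ is dense in $\C$, there is a real-linear map $\phi_0$ of $\C$ with $\phi_0(V)\subset W$ and $\|\phi_0-{\rm Id}\|<1$. The average $\phi=|F|^{-1}\sum_{f\in F}f\phi_0f^{-1}$ has the same two properties, so it is invertible, and it commutes with $F$. By \eqref{law}, $(z,t,f)\mapsto(\phi z,(\det\phi)t,f)$ is an automorphism of $\Nil\rtimes F$. Applying it to $\Delta$, we get $z_g\in W$ for all $g$.

Let $\theta\ne0$ be the value of $\omega$ on a basis of $\Lambda$, so that $\omega(W,W)\subset\Q\theta$. Choose a $\Q$-linear map $\psi:\R\to\Q\theta$ which is the identity on $\Q\theta$. For an integer $k\geqslant1$, define
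\[
\rho(g)=\bigl(kz_g,\ k^2\psi(t_g),\ f_g\bigr),\qquad g\in\Delta.
\]
This is a homomorphism by \eqref{law}, because $\psi$ is additive and fixes each term $\omega(z_g,f_gz_h)$. Its kernel consists of vertical translations. The vertical translations in $\Delta$ form a cyclic group containing a nontrivial commutator $(0,2\omega(z,z'))$ with $z,z'\in W$. So their $t$-coordinates lie in $\Q\theta$ and are fixed by $\psi$. Hence $\rho$ is injective.

By \eqref{powers}, $\Gamma$ contains the translation $(0,2\theta)$, and therefore the whole set $\Lambda\times2\theta\Z\times F$. Choose $k$ so that $\rho$ sends a finite generating set of $\Delta$ into this set. Then $\rho(\Delta)<\Gamma_\infty$. As $\rho(\Delta)$ contains two translations with $\R$-independent $z$-coordinates, it is cocompact in $G_\infty$, so it has finite index in the discrete group $\Gamma_\infty$.
\end{proof}

The second proposition turns such a subgroup into the full cusp group of a manifold.

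\begin{prop}\label{cover}
Let $\Gamma$ have property {\rm (R)}, and let $\Delta<\Gamma_\infty$ be torsion-free and of finite index. Then $\Gamma$ has a torsion-free finite-index subgroup $\Gamma'$ with $\Gamma'_\infty=\Delta$.
\end{prop}

\begin{proof}
Let $S$ be a torsion-free normal subgroup of $\Gamma$ of finite index $r$. Choose $e\geqslant1$ such that $g^e\in\Delta\cap S$ for all $g\in\Gamma_\infty$. Take $K$ from property (R) with $m=er$, and shrink it so that it is normal in $\Gamma$ and contained in $S$. Then
\begin{equation}\label{roots}
\text{every element of $K_\infty$ equals $\lambda^r$ for some translation $\lambda\in\Delta\cap S$.}
\end{equation}
Put $\Gamma'=\Delta K$. It has finite index in $\Gamma$, and $\Gamma'_\infty=\Delta K_\infty=\Delta$ by \eqref{roots}.

Suppose that $\gamma\in\delta K$ has finite order, with $\delta\in\Delta$. Since $\gamma^r\in S$, we have $\gamma^r=1$, and so $\delta^r\in K_\infty$. Write $\delta^r=\lambda^r$ as in \eqref{roots}. The translations $\lambda$ and $\delta\lambda\delta^{-1}$ are both $r$-th roots of $\delta^r$, so they are equal. Thus $\delta$ commutes with $\lambda$, and $(\delta\lambda^{-1})^r=1$. As $\Delta$ is torsion-free, $\delta=\lambda\in S$. Then $\gamma\in S$, so $\gamma=1$.
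\end{proof}

\begin{cor}\label{realize}
Let $N$ be a Nil-manifold with holonomy group $F$. Let $\Gamma$ be a lattice with property {\rm (R)} which contains $F$ and the translations $(z,0)$ for $z$ in some $F$-invariant lattice of $\C$. Then $N$ is a cusp cross-section of a manifold finitely covering $\HC/\Gamma$. If $F$ contains no reflection, this manifold can be taken to be complex hyperbolic.
\end{cor}

\begin{proof}
The two propositions give a torsion-free finite-index subgroup $\Gamma'<\Gamma$ with $\Gamma'_\infty\simeq\pi_1(N)$. By Theorem~\ref{bieb}(b), $\Nil/\Gamma'_\infty$ is diffeomorphic to $N$ and has holonomy group $F$. If $F$ contains no reflection, replacing $\Gamma'$ by $\Gamma'\cap\PU(2,1)$ does not change $\Gamma'_\infty$.
\end{proof}

\subsection{Nil-manifolds in the Picard commensurability classes}

Let $N$ have holonomy group $F=\mu_n$ or $\langle\mu_n,\sigma\rangle$. We show that
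\begin{equation}\label{criterion}
\text{$N$ is a cusp cross-section in the class of $\Gamma_d$}\quad\Longleftrightarrow\quad\mu_n\subset E_d.
\end{equation}
If $\mu_n\subset E_d$, then $F$ preserves $2\Od$ and lies in $\widehat\Gamma_d$, so Corollary~\ref{realize} applies to $\widehat\Gamma_d$ by Lemma~\ref{picardR}. The converse follows from the next lemma, since the holonomy group of a cusp group isomorphic to $\pi_1(N)$ contains $\mu_n$.

\begin{lem}\label{field}
Let $\Gamma$ be any lattice commensurable to $\Gamma_d$ and having $q_\infty$ as a cusp point. If $g\in\Gamma_\infty$ and $f_g$ is a rotation $u$, then $u\in E_d$.
\end{lem}

\begin{proof}
Some isometry conjugates a finite-index subgroup $\Gamma^*<\Gamma$ into $\Gamma_d$. Since $\sigma$ normalizes $\Gamma_d$, we may take this isometry to be given by a matrix $Q\in{\rm U}(2,1)$. If $T=T_{(z,t)}$ represents an element of $\Gamma^*$, then $\eta QTQ^{-1}$ has entries in $\Od$ for some scalar $\eta\neq0$. Its trace is $3\eta$, so $\eta\in E_d$ and $QTQ^{-1}$ has entries in $E_d$.

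Take a translation $X=T_{(z,t)}$ in $\Gamma$ with $z\neq0$. Its conjugate by $g$ is a translation $Y=T_{(uz,t')}$. After replacing $X$ by a power, both lie in $\Gamma^*$. From \eqref{matrices},
\[
(X-I)(Y-I)=u\,(X-I)^2\neq0.
\]
Conjugating this identity by $Q$ exhibits $u$ as a ratio of two elements of $E_d$.
\end{proof}

\begin{restate}{all}\stateall\end{restate}

\begin{proof}
In these families $\mu_n\subset\{\pm1\}$, so \eqref{criterion} applies for every $d$.
\end{proof}

\begin{restate}{one}\stateone\end{restate}

\begin{proof}
Every cusped arithmetic class contains some $\Gamma_d$. The field $E_d$ contains $\mu_4$ exactly when $d=1$, and contains $\mu_3$ or $\mu_6$ exactly when $d=3$. Apply \eqref{criterion}.
\end{proof}

\begin{restate}{anti}\stateanti\end{restate}

\begin{proof}
By Theorem~\ref{bieb}(b), the holonomy group of such a subgroup contains a reflection. Existence is Theorem~\ref{all}.
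\end{proof}

\subsection{Nil-manifolds as cusps of non-arithmetic manifolds}\label{naproof}

\begin{restate}{na}\statena\end{restate}

\begin{proof}
By Lemma~\ref{nacusps}, each of the seven holonomy groups $F$ lies in $\Gamma=\mathcal S_4$ or in $\Gamma=\widehat{\mathcal S}_6$. We check the other two hypotheses of Corollary~\ref{realize} for this $\Gamma$.

Put $L=\Gamma\cap\Nil$. Since $\Gamma$ contains the rotation $-1$, if $(z,t)\in L$ then $L$ also contains $(-z,t)$, and hence
\[
(z,t)(-z,t)^{-1}=(2z,0)\quad\text{and}\quad(z,t)(-z,t)=(0,2t).
\]
So $\Gamma$ contains $(z,0)$ for all $z$ in the $F$-invariant lattice $\Lambda=2\Lambda_{\Gamma_\infty}$. Moreover, the additive lattice $M=\Lambda\times\{t:(0,t)\in L\}$ in $\C\times\R$ satisfies $M\subset L\subset\frac12M$.

It remains to prove property (R). For $x\in\C\times\R$, let $X_x$ be the matrix $T_x$ rewritten in the basis $e_1,e_2,e_3$ of Section~\ref{nagroups}. By \eqref{matrices}, its logarithm
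\[
\ell(x)=(X_x-I)-\tfrac12(X_x-I)^2
\]
is an injective real-linear function of $x$. The additive group $M'=\{x\in\Q M:\ell(x)\in{\rm M}_3(\mathcal O)\}$ embeds in ${\rm M}_3(\mathcal O)$, so it is finitely generated. Hence $kM'\subset M$ for some integer $k\geqslant1$.

Given $m$, let $K$ be the image in $\Gamma$ of the matrices in $\langle A,J\rangle$ congruent to $I$ modulo $4km$. Suppose that such a matrix $X$ fixes $q_\infty$. Its eigenvalues have the form $\eta,\eta u,\eta$, where $u$ lies in the finite holonomy group of $\Gamma_\infty$ and $\eta^3u=\det X=1$. So each eigenvalue $\nu$ is a root of unity. Now $(\nu-1)/(4km)$ is an eigenvalue of a matrix over $\mathcal O$, hence an algebraic integer, and all its conjugates have modulus less than $1$. Thus $\nu=1$, and $X=X_x$ for some $x\in L$. The formula for $\ell$ gives $\ell(x)\in km\,{\rm M}_3(\mathcal O)$. Therefore $x/(km)\in M'$, and the $m$-th root $x/m$ of $x$ lies in $M\subset L$.
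\end{proof}

\begin{thebibliography}{DPP2}
\small

\bibitem[A]{A} L. Auslander, \emph{Bieberbach's theorems on space groups and discrete uniform subgroups of Lie groups}, Ann. of Math. 71 (1960), 579--590.

\bibitem[Dek]{Dek} K. Dekimpe, \emph{Almost-Bieberbach groups: affine and polynomial structures}, Lecture Notes in Math. 1639, Springer, 1996.

\bibitem[DM]{DM} P. Deligne and G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986), 5--89.

\bibitem[DFP]{DFP} M. Deraux, E. Falbel and J. Paupert, \emph{New constructions of fundamental polyhedra in complex hyperbolic space}, Acta Math. 194 (2005), 155--201.

\bibitem[DPP1]{DPP1} M. Deraux, J. R. Parker and J. Paupert, \emph{New non-arithmetic complex hyperbolic lattices}, Invent. Math. 203 (2016), 681--771.

\bibitem[DPP2]{DPP2} M. Deraux, J. R. Parker and J. Paupert, \emph{New nonarithmetic complex hyperbolic lattices II}, Michigan Math. J. 70 (2021), 133--205.

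\bibitem[FZ]{FZ} F. T. Farrell and S. Zdravkovska, \emph{Do almost flat manifolds bound?}, Michigan Math. J. 30 (1983), 199--208.

\bibitem[GR]{GR} H. Garland and M. S. Raghunathan, \emph{Fundamental domains for lattices in ($\R$-)rank 1 semisimple Lie groups}, Ann. of Math. 92 (1970), 279--326.

\bibitem[Go]{Go} W. M. Goldman, \emph{Complex hyperbolic geometry}, Oxford University Press, 1999.

\bibitem[K]{K} Y. Kamishima, \emph{Nonexistence of cusp cross-section of one-cusped complete complex hyperbolic manifolds II}, arXiv:math/0603726.

\bibitem[LeR]{LeR} K. B. Lee and F. Raymond, \emph{Rigidity of almost crystallographic groups}, Contemp. Math. 44 (1985), 73--78.

\bibitem[LR1]{LR1} D. D. Long and A. W. Reid, \emph{On the geometric boundaries of hyperbolic 4-manifolds}, Geom. Topol. 4 (2000), 171--178.

\bibitem[LR2]{LR2} D. D. Long and A. W. Reid, \emph{All flat manifolds are cusps of hyperbolic orbifolds}, Algebr. Geom. Topol. 2 (2002), 285--296.

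\bibitem[MS]{MS} D. McCoy and C. Sell, \emph{Cusp types of arithmetic hyperbolic manifolds}, arXiv:2410.10707.

\bibitem[M1]{M1} D. B. McReynolds, \emph{Peripheral separability and cusps of arithmetic hyperbolic orbifolds}, Algebr. Geom. Topol. 4 (2004), 721--755.

\bibitem[M2]{M2} D. B. McReynolds, \emph{Controlling manifold covers of orbifolds}, Math. Res. Lett. 16 (2009), 651--662.

\bibitem[PS]{PS} J. Paupert and C. Sell, \emph{Nil 3-manifolds and cusps of complex hyperbolic surfaces}, arXiv:2411.15345.

\bibitem[Sc]{Sc} P. Scott, \emph{The geometries of 3-manifolds}, Bull. London Math. Soc. 15 (1983), 401--487.

\bibitem[Sel]{Sel} A. Selberg, \emph{On discontinuous groups in higher-dimensional symmetric spaces}, in Contributions to function theory, Tata Institute, Bombay, 1960, 147--164.

\bibitem[Se]{Se} C. Sell, \emph{Cusps and commensurability classes of hyperbolic 4-manifolds}, Algebr. Geom. Topol. 23 (2023), 3805--3834.

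\bibitem[St]{St} M. Stover, \emph{Volumes of Picard modular surfaces}, Proc. Amer. Math. Soc. 139 (2011), 3045--3056.

\end{thebibliography}

\end{document}
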